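\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}

\title{Julia sets of permutable quasiregular maps of polynomial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fatou and Julia proved that permutable rational maps have the same Julia set. Tsantaris asked whether this remains true for quasiregular maps of polynomial type, whose iterates need not have bounded dilatation and whose Julia sets are not defined through normality. We show that it does, in every dimension. The result holds more generally for quasiregular self-maps of the sphere, and we also show that Julia sets pull back under quasiregular semiconjugacies. In the plane we classify the permutable pairs of polynomial type, extending a theorem of Julia and Ritt.
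\end{abstract}

\maketitle

\section{Introduction}

Two maps $f$ and $g$ are called \textit{permutable} if $f\circ g=g\circ f$. One of the first applications of complex dynamics was to this equation. Fatou \cite{Fatou} and Julia \cite{Julia} proved that permutable rational maps of degree at least two have the same Julia set, and used this to study the possible pairs. By their work and that of Ritt \cite{Ritt23}, two permutable polynomials have a common iterate unless, in a suitable affine coordinate, they are both monomials or both Chebyshev polynomials up to sign. See \cite{Eremenko} for a modern treatment.

Quasiregular maps are the counterpart of holomorphic maps in $\R^d$, $d\geq2$. A quasiregular map $f:\R^d\to\R^d$ is of \textit{polynomial type} if $f(x)\to\infty$ as $x\to\infty$. It then extends to a self-map of the sphere $\Sd=\R^d\cup\{\infty\}$ and has finite degree. In general the dilatation of the iterates $f^k$ grows exponentially, and no version of Montel's theorem applies to them. Bergweiler \cite{Berg13} showed that there is nevertheless a Fatou--Julia theory when the degree $\deg f$ exceeds the inner dilatation $K_I(f)$. In this theory the \textit{Julia set} $\J(f)$ consists of the points $x$ such that
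\begin{equation}\label{juliadef}
\capac\Big(\Sd\setminus\bigcup_{k\geq1}f^k(U)\Big)=0\quad\text{for every open set }U\ni x,
\end{equation}
where $\capac$ is the conformal capacity. Bergweiler and Nicks \cite{BN} developed the corresponding theory for maps of transcendental type, that is, maps with an essential singularity at infinity.

Permutable maps in this setting were studied by Tsantaris \cite{Ts}. He gave sufficient conditions for two permutable maps of transcendental type to have the same Julia set, and showed that a map of polynomial type whose degree exceeds its dilatation cannot commute with one of transcendental type. He asked whether permutable maps of polynomial type must have the same Julia set. Our main result answers this question.

\begin{theorem}\label{main}
Let $d\geq2$ and let $f,g:\R^d\to\R^d$ be permutable quasiregular maps of polynomial type with $\deg f>K_I(f)$ and $\deg g>K_I(g)$. Then $\J(f)=\J(g)$.
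\end{theorem}

\begin{remark}
The difficulty lies in the inclusion $g^{-1}(\J(f))\subset\J(f)$. If $g(U)$ meets $\J(f)$, then the sets $g(f^k(U))$ together cover almost everything. A priori this only says that the orbit of $U$ meets almost every fibre of $g$, whereas \eqref{juliadef} requires it to contain almost every fibre. Nor is it enough to observe that $f$ and $g$ have the same basin of infinity, since in this theory the boundary of a basin may be larger than the Julia set (see \cite{Berg10,Berg13}).
\end{remark}

We will keep track of the volume of $f^k(U)$, counted with multiplicity, and this leads to a stronger statement. Call a non-constant quasiregular map $f:\Sd\to\Sd$ \textit{admissible} if $\deg f^k>K_I(f^k)$ for some $k\geq1$. This class contains the maps considered in \cite{Berg13}. It also contains all non-injective \textit{uniformly quasiregular} maps, meaning those whose iterates have a common bound on the dilatation. We use \eqref{juliadef} to define the Julia set of any admissible map. Let $\omega$ be the spherical volume, normalized to have total mass one, and let $J_f$ denote the Jacobian of $f$ in the spherical metric.

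\begin{theorem}\label{sphere}
Let $f,g:\Sd\to\Sd$ be permutable admissible maps. Then $\J(f)=\J(g)$. Moreover, the two sequences of measures
\[
\frac{J_{f^k}}{(\deg f)^k}\,\omega\qquad\text{and}\qquad\frac{J_{g^k}}{(\deg g)^k}\,\omega
\]
converge weakly to the same probability measure, whose support is the common Julia set.
\end{theorem}

When $g$ is not admissible there may be no point at which it satisfies \eqref{juliadef} (see Section~\ref{questions}). Even then $\J(f)$ is completely invariant under $g$. This is the case $f_1=f_2$ of our next result.

\begin{theorem}\label{semi}
Let $f_1,f_2:\Sd\to\Sd$ be admissible and let $h:\Sd\to\Sd$ be any non-constant quasiregular map with $h\circ f_1=f_2\circ h$. Then $\J(f_1)=h^{-1}(\J(f_2))$.
\end{theorem}

For a rational map the limit in Theorem~\ref{sphere} is the measure of Lyubich \cite{Lyubich} and Freire, Lopes and Ma\~n\'e \cite{FLM}. For uniformly quasiregular maps it was constructed by Okuyama and Pankka \cite{OP}. The idea of studying permutable holomorphic maps through this measure appears in the work of Eremenko \cite{Eremenko} and of Dinh and Sibony \cite{DS02}. Our construction follows the method, used in complex dynamics by Dinh and Sibony \cite{DS06}, of showing that averaging over preimages contracts a Sobolev seminorm.

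In the plane we can also describe the permutable pairs. Here no assumption on the size of the dilatation is needed. Let $T_k$ be the Chebyshev polynomial defined by $T_k(\cos t)=\cos kt$.

\begin{theorem}\label{plane}
Let $f,g:\C\to\C$ be permutable quasiregular maps of polynomial type, of degrees $m,n\geq2$. If $m^a=n^b$ for some integers $a,b\geq1$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f^a=\varphi\circ g^b$, where $\varphi:\C\to\C$ is a quasiconformal map that commutes with $f$ and $g$.
\end{enumerate}
If there are no such integers, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item There is a point $p$ such that each of $f$ and $g$ has the form $\alpha\circ z^k\circ\gamma^{-1}$, with quasiconformal maps $\alpha,\gamma:\C\to\C$ that both send $0$ to $p$.
\item There is a set $P$ of two points such that each of $f$ and $g$ has the form $\alpha\circ T_k\circ\gamma^{-1}$, with quasiconformal maps $\alpha,\gamma:\C\to\C$ that both send $\{-1,1\}$ to $P$.
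\end{enumerate}
\end{theorem}

Unlike in the holomorphic case, alternative (a) cannot be replaced by the existence of a common iterate.

In Section~\ref{prelim} we collect the facts on quasiregular maps that we need. In Section~\ref{volume} we study the distribution of the volume of the iterates, and in Section~\ref{proofs} we prove Theorems~\ref{main}, \ref{sphere} and~\ref{semi}. Section~\ref{planar} contains the proof of Theorem~\ref{plane}. We close in Section~\ref{questions} with examples and some questions that remain open.

\section{Preliminaries and background on quasiregular maps}\label{prelim}

Our general reference is \cite{Rickman}. A continuous map $f:\Sd\to\Sd$ of Sobolev class $W^{1,d}$ is quasiregular if $|Df|^d\leq KJ_f$ almost everywhere for some constant $K$. Its inner dilatation $K_I(f)$ is the least constant $K'$ such that
\[
J_f(x)\leq K'\min_{|v|=1}|Df(x)v|^d\quad\text{a.e.}
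\]
It makes no difference whether the spherical or the Euclidean metric is used here. All quasiregular maps below are assumed to be non-constant.

Such a map is open and discrete. Its local index $i(x,f)$ is a positive integer, and
\[
\sum_{x\in f^{-1}(y)}i(x,f)=\deg f,\qquad i(x,f\circ g)=i(g(x),f)\,i(x,g).
\]
The branch set $B_f=\{x:i(x,f)>1\}$ and the set of branch values $f(B_f)$ are compact and have measure zero. The change of variables formula holds for $f$, and $J_f\in L^p(\omega)$ for some $p>1$ by \cite{Martio74,ME}.

We put
\[
\kappa(f)=\left(\frac{K_I(f)}{\deg f}\right)^{1/d}.
\]
Since $K_I(f\circ g)\leq K_I(f)K_I(g)$, we have $\kappa(f\circ g)\leq\kappa(f)\kappa(g)$. Consequently
\begin{equation}\label{summable}
\sum_{k\geq0}\kappa(f^k)<\infty\quad\text{if $f$ is admissible.}
\end{equation}

A compact set $X\subset\R^d$ has \textit{capacity zero} if
\[
\inf_w\int_A|\nabla w|^d\,dx=0
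\]
for some, and then for every, bounded open set $A\supset X$. The infimum is over the non-negative $w\in C_0^\infty(A)$ with $w\geq1$ on $X$. It does not change if we allow all continuous $W^{1,d}$ functions with compact support in $A$ that satisfy the same inequalities. This notion is M\"obius invariant, so it applies to proper compact subsets of $\Sd$ after a rotation. The whole sphere has positive capacity.

If $f$ is of polynomial type and $\deg f>K_I(f)$, then $\infty$ is an attracting fixed point \cite{FN}, so $\J(f)\subset\R^d$. In this case one may equally write $\R^d$ in place of $\Sd$ in \eqref{juliadef}.

For a measure $\nu$ we write $\nu(u)=\int u\,d\nu$. Let $\D=C(\Sd)\cap W^{1,d}(\Sd)$, and for $u\in\D$ put
\[
E(u)=\Big(\int_{\Sd}|\nabla u|^d\,d\omega\Big)^{1/d}.
\]
By conformal invariance, $E(u)^d$ is a fixed multiple of the corresponding Euclidean integral. Every $u\in\D$ can be approximated by smooth functions uniformly and in $W^{1,d}$ at the same time. We will use the Sobolev--Poincar\'e inequality
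\begin{equation}\label{poincare}
\|u-\omega(u)\|_{L^q(\omega)}\leq C(d,q)\,E(u),\qquad 1\leq q<\infty.
\end{equation}

Given a quasiregular map $f$ and a continuous function $u$ on $\Sd$, we average $u$ over the fibres of $f$ by setting
\[
A_fu(y)=\frac{1}{\deg f}\sum_{x\in f^{-1}(y)}i(x,f)\,u(x).
\]
It is known that $A_fu$ is continuous, and that $A_fu\in W^{1,d}(\Sd)$ when $u$ is smooth. See \cite{Martio70} and \cite[Chapter 14]{HKM} for the local statements, which give these by a partition of unity. The operator $A_f$ is positive and fixes the constants. The product rule for the local index and the change of variables formula give
\begin{equation}\label{rules}
A_{f\circ g}=A_fA_g,\qquad \omega(A_fu)=\frac{1}{\deg f}\int_{\Sd}u\,J_f\,d\omega.
\end{equation}
The following estimate is the one behind Martio's capacity inequality \cite{Martio70}. We recall its proof because the constant matters.

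\begin{lemma}\label{contract}
If $f$ is quasiregular and $u\in\D$, then $A_fu\in\D$ and
\[
E(A_fu)\leq\kappa(f)E(u).
\]
\end{lemma}

\begin{proof}
Let $m=\deg f$ and suppose first that $u$ is smooth. Near a point outside $f(B_f)$ the map $f$ has $m$ quasiconformal inverse branches $\phi_1,\dots,\phi_m$, and $|D\phi_j|^d\leq K_I(f)J_{\phi_j}$ almost everywhere. There $A_fu=\frac1m\sum_j u\circ\phi_j$, so by convexity
\[
|\nabla A_fu|^d\leq\frac1m\sum_{j=1}^m\big(|\nabla u|^d\circ\phi_j\big)|D\phi_j|^d\leq\frac{K_I(f)}{m}\sum_{j=1}^m\big(|\nabla u|^d\circ\phi_j\big)J_{\phi_j}\quad\text{a.e.}
\]
Integrating over $\Sd\setminus f(B_f)$, which has full measure, and changing variables gives the inequality.

For general $u\in\D$ take smooth functions $u_j$ that tend to $u$ uniformly and in $W^{1,d}$. Then $A_fu_j\to A_fu$ uniformly, and by the first part $(A_fu_j)$ is a Cauchy sequence in $W^{1,d}$. The lemma follows.
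\end{proof}

\section{The volume of the iterates}\label{volume}

We first show that averaging hardly changes the mean of a function of small energy. It is important that this holds for every quasiregular map, admissible or not.

\begin{lemma}\label{mean}
For each quasiregular map $h:\Sd\to\Sd$ there is a constant $C_h$ such that
\[
|\omega(A_hu)-\omega(u)|\leq C_hE(u)\quad\text{for all }u\in\D.
\]
\end{lemma}

\begin{proof}
Choose $p>1$ with $J_h\in L^p(\omega)$ and let $q$ be the conjugate exponent. Since $\omega(J_h)=\deg h$, it follows from \eqref{rules} that
\[
|\omega(A_hu)-\omega(u)|=\frac{1}{\deg h}\left|\int_{\Sd}\big(u-\omega(u)\big)J_h\,d\omega\right|\leq\frac{\|J_h\|_{L^p}}{\deg h}\,\|u-\omega(u)\|_{L^q}.
\]
Now apply \eqref{poincare}.
\end{proof}

\begin{proposition}\label{limit}
Let $f$ be admissible. Then the measures $(\deg f)^{-k}J_{f^k}\,\omega$ converge weakly to a probability measure $\mu_f$. Moreover, there is a constant $M_f$ such that
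\begin{equation}\label{energy}
|\mu_f(u)-\omega(u)|\leq M_fE(u)\quad\text{for all }u\in\D.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rules}, the $k$-th measure is the probability measure $u\mapsto\omega(A_f^ku)$. Let $u\in\D$. We apply Lemma~\ref{mean} to the map $f$ and Lemma~\ref{contract} to the map $f^k$, and obtain
\[
|\omega(A_f^{k+1}u)-\omega(A_f^ku)|\leq C_fE(A_f^ku)\leq C_f\,\kappa(f^k)E(u).
\]
By \eqref{summable} the sequence $\omega(A_f^ku)$ converges. Since $\D$ is dense in $C(\Sd)$, the measures converge weakly. Summing over $k$ gives \eqref{energy} with $M_f=C_f\sum_k\kappa(f^k)$.
\end{proof}

Thus $\mu_f$ records the places where the volume of the image under $f^k$ grows at the maximal rate $(\deg f)^k$. Next we show that this measure behaves well under semiconjugacy.

\begin{lemma}\label{pullback}
Let $f_1,f_2$ be admissible and let $h$ be a quasiregular map with $h\circ f_1=f_2\circ h$. Then
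\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_{f_1}(u)=\mu_{f_2}(A_hu)$ for all $u\in C(\Sd)$,
\item $\supp\mu_{f_1}=h^{-1}(\supp\mu_{f_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By density we may assume that $u\in\D$. From \eqref{rules} we have $A_{f_2}^kA_h=A_hA_{f_1}^k$. Hence Lemmas~\ref{mean} and~\ref{contract} give
\[
\big|\omega(A_{f_2}^kA_hu)-\omega(A_{f_1}^ku)\big|=\big|\omega(A_hA_{f_1}^ku)-\omega(A_{f_1}^ku)\big|\leq C_h\,\kappa(f_1^k)E(u).
\]
As $k\to\infty$ the right-hand side tends to zero, while the left-hand side tends to $|\mu_{f_2}(A_hu)-\mu_{f_1}(u)|$.

(b) Let $U$ be open and choose a continuous function $u\geq0$ that is positive exactly on $U$. Then $A_hu$ is non-negative and is positive exactly on $h(U)$. So by (a), $U$ meets $\supp\mu_{f_1}$ if and only if $h(U)$ meets $\supp\mu_{f_2}$. The closed sets $\supp\mu_{f_1}$ and $h^{-1}(\supp\mu_{f_2})$ therefore meet the same open sets, and so they are equal.
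\end{proof}

It remains to connect the growth of volume with the definition \eqref{juliadef}, which makes no reference to multiplicities.

\begin{proposition}\label{support}
If $f$ is admissible, then $\J(f)=\supp\mu_f$.
\end{proposition}

\begin{proof}
Write $S=\supp\mu_f$. Let $x\in S$, let $U$ be an open neighbourhood of $x$, and put $X=\Sd\setminus\bigcup_{k\geq1}f^k(U)$. This is a proper compact subset of $\Sd$. Choose a smooth function $u\geq0$ with support in $U$ and $\mu_f(u)=1$, and set
\[
w_k=1-A_f^ku,\qquad k\geq1.
\]
Since $A_f^ku$ vanishes outside $f^k(U)$, we have $w_k=1$ on $X$. Moreover, $E(w_k)\to0$ by Lemma~\ref{contract} and \eqref{summable}, and $\omega(w_k)\to1-\mu_f(u)=0$. By \eqref{poincare}, $w_k\to0$ in $W^{1,d}(\Sd)$.

After a rotation we may assume that $X$ lies in a bounded open set $A\subset\R^d$. Take $\chi\in C_0^\infty(A)$ with $\chi=1$ on $X$. The functions $|\chi w_k|$ are competitors in the definition of capacity, and $E(|\chi w_k|)\to0$. Hence $\capac X=0$, and so $x\in\J(f)$.

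Conversely, let $x\notin S$. Lemma~\ref{pullback} with $h=f_1=f_2=f$ gives $f^{-1}(S)=S$. Thus $\Sd\setminus S$ is an open neighbourhood of $x$ whose forward images all avoid $S$, and it is enough to show that $S$ has positive capacity.

Suppose that it does not. After a rotation, there are smooth functions $w_j\geq0$, supported in a fixed bounded open subset of $\R^d$, such that $w_j\geq1$ on $S$ and $E(w_j)\to0$. The Poincar\'e inequality for compactly supported functions gives $\omega(w_j)\to0$. By \eqref{energy},
\[
1\leq\mu_f(w_j)\leq\omega(w_j)+M_fE(w_j)\longrightarrow0,
\]
which is a contradiction. Hence $x\notin\J(f)$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sphere} and \ref{semi}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Propositions~\ref{limit} and~\ref{support} it suffices to show that $\mu_f=\mu_g$. Let $u\in\D$. The map $g^k$ commutes with $f$, so Lemma~\ref{pullback}(a), with $f_1=f_2=f$ and $h=g^k$, gives
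\[
\mu_f(u)=\mu_f(A_g^ku)\quad\text{for all }k\geq1.
\]
We apply \eqref{energy} to the function $A_g^ku$ and then use Lemma~\ref{contract}. This gives
\[
\big|\mu_f(u)-\omega(A_g^ku)\big|\leq M_fE(A_g^ku)\leq M_f\,\kappa(g^k)E(u).
\]
Since $g$ is admissible, the right-hand side tends to zero and $\omega(A_g^ku)\to\mu_g(u)$. Hence $\mu_f(u)=\mu_g(u)$ for all $u\in\D$, and so $\mu_f=\mu_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Setting $f(\infty)=g(\infty)=\infty$ extends $f$ and $g$ to permutable quasiregular self-maps of $\Sd$ with the same degrees and dilatations. These are admissible, so Theorem~\ref{sphere} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
By Proposition~\ref{support} and Lemma~\ref{pullback}(b),
\[
\J(f_1)=\supp\mu_{f_1}=h^{-1}(\supp\mu_{f_2})=h^{-1}(\J(f_2)).\qedhere
\]
\end{proof}

\section{Permutable maps of the plane}\label{planar}

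In this section a \textit{map} means a quasiregular map $\C\to\C$ of polynomial type. The maps of degree one are the quasiconformal homeomorphisms of $\C$. We say that a map $v$ is a \textit{right factor} of a map $H$ if $H=u\circ v$ for some map $u$. We call a map \textit{cyclic} if it has the form $\alpha\circ z^k\circ\beta$, and \textit{dihedral} if it has the form $\alpha\circ T_k\circ\beta$, where $\alpha$ and $\beta$ are quasiconformal.

By the Sto\"\i low factorization \cite[Section 5.5]{AIM}, every map can be written as $H=\widehat H\circ\psi$ with $\widehat H$ a polynomial and $\psi$ quasiconformal. Suppose that $H=u\circ v$, and write $u=\widehat u\circ\chi$ in the same way. Then $\widehat v=\chi\circ v\circ\psi^{-1}$ is continuous and satisfies $\widehat u\circ\widehat v=\widehat H$. So it is holomorphic, and hence a polynomial. In this way the decompositions of $H$ correspond to those of $\widehat H$. The correspondence does not respect iteration, but it allows us to use the following two classical results. Proofs of both can also be found in \cite[Section 2]{ZM}.

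The first is due to Engstrom \cite{Engstrom} for polynomials, and we state it directly for maps.
\begin{itemize}
\item[(E)] Let $v_1$ and $v_2$ be right factors of $H$. Then $H$ has a right factor whose degree is the least common multiple of $\deg v_1$ and $\deg v_2$. If $\deg v_1$ divides $\deg v_2$, then $v_1$ is a right factor of $v_2$.
\end{itemize}
In particular, a right factor of $H$ is determined by its degree, up to composition on the left with a quasiconformal map. The other result is Ritt's second theorem \cite{Ritt22}.
\begin{itemize}
\item[(R)] Let $r,s\geq2$ be coprime, and let $H$ be a polynomial of degree $rs$ with polynomial right factors of degrees $r$ and $s$. Then, after one affine change of the variable and after composing each of the three polynomials on the left with an affine map, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the factors are $T_r$ and $T_s$, and $H=T_{rs}$;
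\item the factors are, in some order, $z^e$ and $z^tQ(z^e)$, and $H=(z^tQ(z^e))^e$. Here $e\in\{r,s\}$, $t\geq1$ and $Q$ is a polynomial.
\end{enumerate}
\end{itemize}
Our first lemma shows that the polynomial $Q$ in (ii) disappears when there are enough right factors.

\begin{lemma}\label{grid}
Let $r,s\geq3$ be coprime and let $L$ be an integer with $r^L>s$ and $s^L>r$. If a map $W$ has right factors of degrees $r$, $s$, $r^L$ and $s^L$, then it has a right factor of degree $rs$ which is cyclic or dihedral.
\end{lemma}

\begin{proof}
We may assume that $W$ and its factors are polynomials. Let $V_k$ denote a right factor of degree $k$. By (E), the factors $V_{rs}$, $V_{rs^L}$ and $V_{r^Ls}$ exist, and each has the two evident right factors of coprime degrees.

Apply (R) to $V_{rs^L}$ and its factors $V_r$ and $V_{s^L}$. Up to affine maps on both sides, $V_r$ is $T_r$, or $z^r$, or $z^tQ(z^{s^L})$. In the last case $Q$ is constant, because $s^L>r$. So $V_r$ is affinely equivalent to $T_r$ or $z^r$. In the same way $V_s$ is affinely equivalent to $T_s$ or $z^s$.

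Now apply (R) to $V_{rs}$ and its factors $V_r$ and $V_s$. In case (i) we are done. In case (ii), the polynomial $D(z)=z^tQ(z^e)$ is affinely equivalent to a power or to a Chebyshev polynomial, so its critical points lie on a straight line. On the other hand, the set of critical points of $D$ is invariant under the rotation about $0$ of order $e\geq3$. Hence $0$ is the only critical point. Since $D(0)=0$, it follows that $D$ is a monomial, and so $V_{rs}$ is cyclic.
\end{proof}

\begin{lemma}\label{square}
Let $f,g$ be permutable maps of degrees $m,n\geq2$, and suppose that $m^a\neq n^b$ for all integers $a,b\geq1$. Then $f^2\circ g^2$ is cyclic or dihedral.
\end{lemma}

\begin{proof}
For a prime $p$ dividing $mn$, let $m_p$ and $n_p$ be the exponents of $p$ in $m$ and $n$. By assumption the ratios $m_p/n_p\in[0,\infty]$ are not all equal. Choose positive integers $a,b$ such that $b/a$ differs from all these ratios and lies between the smallest and the largest of them. Write
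\[
m^a=cr,\qquad n^b=cs,\qquad\text{where }c=\gcd(m^a,n^b).
\]
Then $r$ and $s$ are coprime and larger than one, and every prime factor of $mn$ divides $rs$. Multiplying $a$ and $b$ by an integer $j$ replaces $r$ and $s$ by $r^j$ and $s^j$. So we may assume that $a,b\geq2$, that $r,s\geq3$, and that $(mn)^2$ divides $rs$.

Choose $L$ as in Lemma~\ref{grid} and put
\[
F=f^a,\qquad G=g^b,\qquad W=F^L\circ G^L,\qquad w=\deg W=c^{2L}r^Ls^L.
\]
Let $1\leq j\leq L$. Since $F$ and $G$ commute, $F^{L+j}\circ G^{L-j}$ is a right factor of $W\circ W$, and its degree is $wr^j/s^j$. The map $W$ is also a right factor, of degree $w$. The least common multiple of these two degrees is $wr^j$.

By (E), the map $W\circ W$ therefore has a right factor of degree $wr^j$, and this factor has the form $v\circ W$ with $\deg v=r^j$. Thus $W\circ W=u\circ v\circ W$ for some map $u$. Since $W$ is surjective, $W=u\circ v$. So $W$ has a right factor of degree $r^j$ for each $1\leq j\leq L$. Exchanging $F$ and $G$ shows that it also has one of degree $s^j$.

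By Lemma~\ref{grid}, $W$ has a cyclic or dihedral right factor $V$ of degree $rs$. Since $(mn)^2$ divides $rs$, the identities $z^{kl}=z^k\circ z^l$ and $T_{kl}=T_k\circ T_l$ show that $V$, and hence $W$, has a cyclic or dihedral right factor of degree $(mn)^2$. But $f^2\circ g^2$ is a right factor of $W$ of the same degree, so the lemma follows from (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Suppose first that $m^a=n^b$. Then $f^a$ and $g^b$ are right factors of $f^a\circ g^b$ of the same degree, so (E) gives $f^a=\varphi\circ g^b$ with $\varphi$ quasiconformal. If $h$ is either $f$ or $g$, then
\[
\varphi\circ h\circ g^b=f^a\circ h=h\circ f^a=h\circ\varphi\circ g^b.
\]
Since $g^b$ is surjective, $\varphi$ commutes with $h$. This proves (a).

Suppose now that there are no such $a,b$, and put $u=f\circ g$. By Lemma~\ref{square},
\[
u\circ u=\alpha\circ S_{m^2n^2}\circ\beta,
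\]
where $\alpha,\beta$ are quasiconformal and either $S_k=z^k$ for all $k$ or $S_k=T_k$ for all $k$. Let $P_0=\{0\}$ in the first case and $P_0=\{-1,1\}$ in the second. For $k\geq3$ the set of branch values of $S_k$ is exactly $P_0$.

By (E), every right factor of $u\circ u$ of degree $k$ has the form $\gamma\circ S_k\circ\beta$ with $\gamma$ quasiconformal. This applies to $u$, which has degree at least four. So the set $P=u(B_u)$ has the same number of points as $P_0$. It also applies to $v=g\circ u$, because $u\circ u=f\circ v$. Thus
\[
v=\gamma\circ S_{mn^2}\circ\beta,\qquad\text{and consequently}\qquad f=\alpha\circ S_m\circ\gamma^{-1}.
\]
The sets of branch values of $u\circ u$ and $v$ are $\alpha(P_0)$ and $\gamma(P_0)$ respectively. Every branch value of $u$ is a branch value of $u\circ u$, and also of $u\circ g=v$. Hence both sets contain $P$, and by counting points we get
\[
\alpha(P_0)=\gamma(P_0)=P.
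\]
The set $P$ depends only on $u=f\circ g=g\circ f$, so the same argument applies to $g$ with the same $P$. This proves (b) or (c).
\end{proof}

\section{Questions and Remarks}\label{questions}

\subsection{Examples and the condition on the degree}
For an integer $m\geq2$ and a real number $a>0$, consider the map
\[
f_{a,m}(re^{i\theta})=r^ae^{im\theta}.
\]
Any two of these maps are permutable. The degree of $f_{a,m}$ is $m$ and its dilatation is $\max\{a/m,m/a\}$. So it satisfies the hypothesis of Theorem~\ref{main} when $1<a<m^2$, while it is uniformly quasiregular only when $a=m$.

These maps also show that the strict inequality in Theorem~\ref{main} is needed. The map $g=f_{1,2}$ commutes with $z^2$ and has $\deg g=K_I(g)=2$. It preserves $|z|$, so no point satisfies \eqref{juliadef} for $g$, whereas the Julia set of $z^2$ is the unit circle.

There are similar examples in every dimension. Let $P$ be one of Mayer's uniformly quasiregular power maps \cite{Mayer}, so that $|P(x)|=|x|^m$ and $P(tx)=t^mP(x)$ for $t>0$. It commutes with the radial stretches $R_c(x)=|x|^{c-1}x$, $c>0$. The maps $R_c\circ P$ are therefore pairwise permutable. They are admissible when $c$ is close to $1$, and they are not uniformly quasiregular when $c\neq1$.

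Finally, let $f(z)=z^2+z/2$. Take a small disc in the basin of $0$ whose grand orbit consists of disjoint discs on which $f$ is injective. Choose a quasiconformal self-map of this disc that has infinite order and is the identity near the boundary. Spreading it over the grand orbit by $f$, and extending by the identity, gives a quasiconformal map $\varphi$ that commutes with $f$. Then $f$ and $\varphi\circ f$ are permutable and have no common iterate. Since the critical orbit of $f$ is infinite, neither (b) nor (c) of Theorem~\ref{plane} holds. So the map $\varphi$ in (a) cannot be omitted.

\subsection{Maps of transcendental type}
Our argument does not settle the case of two maps of transcendental type. The fibres of such a map are infinite, so the operator $A_g$ is not defined and there is no analogue of Lemma~\ref{mean}. The following question is the one studied in \cite{Ts}.

\begin{question}
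Do permutable quasiregular maps of transcendental type always have the same Julia set?
\end{question}

\subsection{Classification in higher dimensions}
Theorem~\ref{plane} rests on (E), which comes from the fact that a loop around infinity permutes the sheets of a polynomial cyclically. There is no such loop when $d\geq3$.

\begin{question}
Let $d\geq3$ and let $f,g:\R^d\to\R^d$ be permutable admissible maps of polynomial type of the same degree. Must there be an integer $a\geq1$ and a quasiconformal map $\varphi$ with $f^a=\varphi\circ g^a$, unless $f$ and $g$ are modelled on power or Chebyshev maps?
\end{question}

\end{document}
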